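\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Failure of concentration-cancellation]{Failure of concentration-cancellation for the forced Ericksen-Leslie system in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the limit from the Ginzburg-Landau approximation to the simplified Ericksen-Leslie system in dimension three. It is proved that, in contrast with dimension two, the limit need not be a weak solution. The approximate solutions are smooth, start from rest, and are driven by compactly supported forces which converge in $C^\infty$. Their limit violates the momentum equation by a pair of point forces. Moreover, the flows are axisymmetric without swirl, and the same limit is attained by smooth solutions to the Ericksen-Leslie system itself.
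\end{abstract}

\maketitle

\section{Introduction}
A nematic liquid crystal is a fluid of elongated molecules which tend to point in a common direction. In the theory of Ericksen and Leslie \cite{E61,L68}, this direction is a unit vector field $d$, and it acts on the fluid through the elastic stress $\nabla d\odot\nabla d$. The usual way to construct solutions is to relax the constraint $|d|=1$ by a Ginzburg-Landau penalty and then remove the penalty. The energy bounds the elastic stress only in $L^1$, so the stress may concentrate in this limit.

In dimension two such concentrations are harmless. Kortum \cite{K20} and Du-Huang-Wang \cite{DHW22} proved that they disappear when the momentum equation is tested with divergence free fields, so the limit is always a weak solution. This is an instance of the concentration-cancellation of DiPerna-Majda \cite{DM88}. In dimension three, the corresponding question has remained open apart from special classes of data \cite{LW16,KW24}. Our goal is to answer it in the negative for the system with smooth body forces.

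\subsection{Notations}
Points of $\R^3$ are written as $x=(x',z)$ with $x'=(x_1,x_2)$ and $z=x_3$. We set $r=|x'|$, $e_r=(x'/r,0)$, $e_3=(0,0,1)$ and $e_\theta=e_3\times e_r$. The $3\times3$ identity matrix is $\mathbb I$, $A:B=\sum A_{ij}B_{ij}$, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The subscripts $r,z,t$ on scalar functions denote partial derivatives. A vector field is \emph{axisymmetric without swirl} if it has the form $F_1(r,z,t)e_r+F_2(r,z,t)e_3$. Functions of $r$ will also be considered for $r<0$, and the words \emph{even} and \emph{odd} always refer to $r$. For a compact set $K\subset\R\times(0,\infty)$, put
$$K_t=\{z:(z,t)\in K\},\qquad \Sigma_K=\{(x,t):x'=0,\ (z,t)\in K\}.$$
The Lebesgue measures of $K$ in $\R^2$ and of $K_t$ in $\R$ are $|K|$ and $|K_t|$.

\subsection{The Ericksen-Leslie system}
The simplified Ericksen-Leslie system of Lin \cite{Lin89}, with a body force $f$ on the fluid and a body force $g$ on the director, reads
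\begin{equation}\label{EL}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=-\nabla\cdot(\nabla d\odot\nabla d)+f,\\
\nabla\cdot u=0,\\
\partial_td+u\cdot\nabla d=\Delta d+|\nabla d|^2d+g-(g\cdot d)d.
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $P$ is the pressure, and $d$ takes values in $\mathbb S^2$. Write $h=\Delta d+|\nabla d|^2d$. For initial data $(u_0,d_0)$, the energy inequality is
\begin{align}
&\frac12\int_{\R^3}(|u|^2+|\nabla d|^2)(\cdot,t)+\int_0^t\!\!\int_{\R^3}(|\nabla u|^2+|h|^2)\nonumber\\
&\qquad\le\frac12\int_{\R^3}(|u_0|^2+|\nabla d_0|^2)+\int_0^t\!\!\int_{\R^3}(f\cdot u-g\cdot h).\label{energy}
\end{align}
Smooth solutions satisfy it with equality, as one sees by testing the first equation with $u$ and the third with $-h$.

We recall what is known for $f=g=0$. In dimension two, global weak solutions were constructed in \cite{LLW10,H11}. In dimension three, Lin-Wang \cite{LW16} obtained them when $d_0$ takes values in a hemisphere. Kortum-Wang \cite{KW24} treated existence and weak compactness for axisymmetric flows without swirl. For general data, measure-valued and energy-variational solutions to Ericksen-Leslie systems are available \cite{La19,LR22}, and these notions allow a defect in the elastic stress. Smooth solutions can become singular in finite time \cite{HLLW16}.

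\subsection{The Ginzburg-Landau approximation}
Following Lin-Liu \cite{LL95}, one approximates (\ref{EL}) by
\begin{equation}\label{GL}
\left\{\begin{array}{l}
\partial_tu^\epsilon+u^\epsilon\cdot\nabla u^\epsilon-\Delta u^\epsilon+\nabla P^\epsilon=-\nabla\cdot(\nabla d^\epsilon\odot\nabla d^\epsilon)+f^\epsilon,\\
\nabla\cdot u^\epsilon=0,\\
\partial_td^\epsilon+u^\epsilon\cdot\nabla d^\epsilon=\Delta d^\epsilon+\epsilon^{-2}(1-|d^\epsilon|^2)d^\epsilon+g^\epsilon,
\end{array}\right.
\end{equation}
where now $d^\epsilon$ takes values in $\R^3$. Convergence as $\epsilon\to0$ is known on time intervals where the limiting solution is regular \cite{HLX14,FHM20}. Beyond such intervals, the three-dimensional problem goes back to \cite{LL95}; see the introduction of \cite{LW16}. The hemisphere condition in \cite{LW16} excludes concentration altogether. Without it, energy is expected to concentrate on curves \cite[Remark 1.4]{LW16}.

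The planar theorems \cite{K20,DHW22} allow concentration and show that it cancels. They are proved on time slices, from the energy bound and an $L^2$ bound on $\Delta d^\epsilon+\epsilon^{-2}(1-|d^\epsilon|^2)d^\epsilon$. Both bounds persist under smooth compactly supported forces. We ask whether a cancellation of this kind holds in dimension three.

\subsection{Main results}
We begin with the notion of weak solution. For a divergence free $\zeta\in C_0^\infty(\R^3\times[0,\infty),\R^3)$, set
\begin{align*}
\mathcal M(\zeta)=&\int_0^\infty\!\!\int_{\R^3}\big[-u\cdot\partial_t\zeta+(\nabla u-u\otimes u-\nabla d\odot\nabla d):\nabla\zeta-f\cdot\zeta\big]dxdt\\
&-\int_{\R^3}u_0\cdot\zeta(\cdot,0)\,dx .
\end{align*}

\begin{definition}\label{def}
A pair $(u,d)$ is a weak solution to $(\ref{EL})$ with initial data $(u_0,d_0)$ if:
\begin{itemize}
\item[(a)] $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and $d-e_3\in L^\infty(0,T;H^1)$ for all $T<\infty$, $\nabla\cdot u=0$, $|d|=1$, and $(\ref{energy})$ holds for a.e. $t$;
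\item[(b)] the third equation of $(\ref{EL})$ holds in the sense of distributions, with initial value $d_0$;
\item[(c)] $\mathcal M(\zeta)=0$ for every $\zeta$ as above.
\end{itemize}
\end{definition}

All solutions in this paper start from the uniform state at rest,
\begin{equation}\label{rest}
(u_0,d_0)=(0,e_3).
\end{equation}

\begin{theorem}\label{MT}
Let $K\subset\R\times(0,\infty)$ be compact, and let $\mathcal O$ be an open neighbourhood of $\Sigma_K$ in $\R^3\times(0,\infty)$. There exist $f,g\in C_0^\infty(\mathcal O,\R^3)$ and a pair $(u,d)$, smooth outside $\Sigma_K$, with the following properties.
\begin{itemize}
\item[(i)] For $0<\epsilon\le1/e$, there are smooth forces $f^\epsilon,g^\epsilon$ and a global smooth solution $(u^\epsilon,d^\epsilon)$ to $(\ref{GL})$ with initial data $(\ref{rest})$ such that
$$(f^\epsilon,g^\epsilon)\to(f,g)\quad\text{in }C^k(\R^3\times[0,\infty))\text{ for every }k,\text{ as }\epsilon\to0.$$
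The fields $u^\epsilon$, $d^\epsilon-e_3$, $f^\epsilon$, $g^\epsilon$ are axisymmetric without swirl and are supported in a fixed compact subset of $\mathcal O$. The norms $\|\nabla u^\epsilon\|_{L^\infty}$ and $\|\nabla d^\epsilon\|_{L^\infty_tL^2_x}$ are bounded, and $\epsilon^{-2}(1-|d^\epsilon|^2)^2\to0$ uniformly.

\item[(ii)] $(u^\epsilon,d^\epsilon)\to(u,d)$ in $C^\infty_{loc}$ outside $\Sigma_K$. For every $t$, in the sense of measures on $\R^3$,
\begin{equation}\label{defect}
\nabla d^\epsilon\odot\nabla d^\epsilon\,dx\ \rightharpoonup\ \nabla d\odot\nabla d\,dx+4\pi(\mathbb I-e_3\otimes e_3)\,\mathcal H^1|_{\{0\}\times K_t}.
\end{equation}

\item[(iii)] The limit $(u,d)$ satisfies $(a)$ and $(b)$ of Definition $\ref{def}$, and
\begin{equation}\label{anomaly}
\mathcal M(\zeta)=-4\pi\iint_K\partial_3\zeta_3(0,0,z,t)\,dzdt .
\end{equation}
If $|K|>0$, then $(u,d)$ is not a weak solution to $(\ref{EL})$.

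\item[(iv)] Statements $(i)$ and $(ii)$ also hold, with the same $f,g,u,d$, for a family of smooth solutions to the constrained system $(\ref{EL})$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $K=[z_1,z_2]\times[t_1,t_2]$. Then $(\ref{anomaly})$ says that, for $t_1<t<t_2$, the right hand side of the momentum equation acquires the two point forces
$$4\pi e_3\,(\delta_{z_1e_3}-\delta_{z_2e_3}).$$
They are the pull of a string of tension $4\pi$ which has become invisible in the limit. If $[z_1,z_2]$ is replaced by a Cantor set of positive length, the additional force is not even a measure.
\end{remark}

\begin{remark}
The forces in Theorem $\ref{MT}$ depend on $\epsilon$, and their limits are not both zero. The theorem does not decide whether the approximation converges to a weak solution when $f^\epsilon=g^\epsilon=0$, and it does not say that $(\ref{EL})$ has no weak solution. These questions remain open for general data. It shows that weak stability in dimension three does not follow from any argument which tolerates $C^\infty$-convergent forces, in particular from the energy bounds alone. It also shows that the compactness theorem of \cite{KW24}, which is stated without forces, does not extend to the forced system.
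\end{remark}

\begin{remark}
The closest earlier counterexample is that of Ding-Li-Li \cite{DLL03}, who showed that a weak limit of stationary harmonic maps need not be stationary. A static example carries its defect already in the initial data. In Theorem $\ref{MT}$ the initial data are fixed and constant, the approximate solutions are smooth, and the defect is created by the evolution.
\end{remark}

Let us explain the ideas of the proof. The map
$$\sin\varphi_0\,e_r+\cos\varphi_0\,e_3,\qquad \varphi_0=2\arctan(r/\lambda),$$
is a harmonic sphere in each horizontal plane. When $\lambda$ is small, its stress is close to $4\pi(\mathbb I-e_3\otimes e_3)$ times the Dirac mass at $x'=0$. In the plane this tensor is a pressure. In space it is not, and it exerts a force wherever its density changes along the axis. We therefore let the thickness $\lambda=\lambda(z,t)$ tend to zero exactly on $K$. Tubes of this shape are familiar from the work of Brezis-Coron-Lieb \cite{BCL86} and Hardt-Lin-Poon \cite{HLP92}, and blow-up of the harmonic map flow along a circle was constructed in \cite{DDPW19}.

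The profile $\varphi_0$ alone solves (\ref{EL}) only with unbounded forces. The main task is to correct it so that all derivatives of the forces stay bounded as the tube collapses.
\begin{itemize}
\item \textbf{Step 1.} We take $\lambda=e^{-1/(\sigma+\delta)}$, where $\sigma(z,t)$ vanishes exactly on $K$ and $\delta\to0$. A derivative in $z$ or $t$ then costs only a power of $|\log\lambda|$, while a derivative in $r$ costs $\rho^{-1}$, where $\rho=\sqrt{r^2+\lambda^2}$. To leading order, the system consists of ordinary differential equations in $r$.
\item \textbf{Step 2.} We solve the linearized equations outward from the axis, which requires no orthogonality condition. Each round of corrections improves the error by $\rho^2$. Every correction also keeps a factor $\lambda$, and this factor absorbs the logarithms in the region $r\gg\lambda$.
\item \textbf{Step 3.} A Borel summation gives errors which vanish to infinite order at $\rho=0$. After a cut-off, these errors are the forces.
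\end{itemize}
Improving a bubble by repeated inversion of its radial linearization is a technique used by Krieger-Schlag-Tataru \cite{KST08} for wave maps. Leaving a regular remainder in the force is a device used, for example, by C\'ordoba and Mart\'inez-Zoroa \cite{CM23} for the Euler equations.

Section 2 collects properties of axisymmetric fields and of the weighted classes in which the corrections are estimated. Section 3 constructs a solution up to flat errors near the axis. Theorem \ref{MT} is proved in Section 4.

\section{Properties of axisymmetric fields and weighted classes}

\subsection{Properties of axisymmetric fields}
We first record how parity gives smoothness across the axis. Here $y$ stands for any set of additional variables.

\begin{lemma}\label{cart}
Let $F(r,y)$ be smooth on $(-1,1)\times Y$. If $F$ is even, then $F(|x'|,y)$ is smooth. If $F$ is odd, then $F(|x'|,y)e_r$ is smooth. In both cases, the $C^k$ norm in $(x',y)$ is at most $C_k\|F\|_{C^{2k+1}}$.
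\end{lemma}
\begin{proof}
If $F$ is even, then $G=F_r/r=\int_0^1F_{rr}(sr,y)\,ds$ is smooth and even, and $\partial_{x_i}F(|x'|,y)=x_iG(|x'|,y)$. The claim follows by induction on $k$. If $F$ is odd, then $Fe_r=(F/r)(x',0)$, and $F/r=\int_0^1F_r(sr,y)\,ds$ is even.
\end{proof}

Let $\varphi,v$ be smooth odd functions and $w,p$ smooth even functions of $(r,z,t)$, with $(rv)_r+(rw)_z=0$. Set
\begin{equation}\label{ansatz}
u=ve_r+we_3,\qquad d=\sin\varphi\,e_r+\cos\varphi\,e_3,\qquad P=p-\tfrac12|\nabla d|^2 .
\end{equation}
These fields are smooth and $\nabla\cdot u=0$. With $d^\perp=\cos\varphi\,e_r-\sin\varphi\,e_3$, one has
\begin{equation}\label{stress}
\nabla d\odot\nabla d=\nabla\varphi\otimes\nabla\varphi+\frac{\sin^2\varphi}{r^2}e_\theta\otimes e_\theta
\end{equation}
and
$$\partial_td+u\cdot\nabla d=Nd^\perp,\qquad \Delta d+|\nabla d|^2d=\tau d^\perp,$$
where
$$N=\varphi_t+v\varphi_r+w\varphi_z,\qquad \tau=\varphi_{rr}+\frac{\varphi_r}{r}+\varphi_{zz}-\frac{\sin2\varphi}{2r^2}.$$
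It follows that $\nabla\cdot(\nabla d\odot\nabla d)=\frac12\nabla|\nabla d|^2+\tau\nabla\varphi$. Define the residuals
\begin{align}
R&=N-\tau,\nonumber\\
A&=v_t+vv_r+wv_z-\Big(v_r+\frac vr\Big)_r-v_{zz}+p_r+N\varphi_r,\label{res}\\
B&=w_t+vw_r+ww_z-w_{rr}-\frac{w_r}{r}-w_{zz}+p_z+N\varphi_z .\nonumber
\end{align}
Then $R$ and $A$ are odd, $B$ is even, and (\ref{ansatz}) solves (\ref{EL}) with
\begin{equation}\label{forces}
f=(A-R\varphi_r)e_r+(B-R\varphi_z)e_3,\qquad g=R\cos\varphi\,e_r-R\sin\varphi\,e_3 .
\end{equation}
Note that $g\cdot d=0$.

\subsection{The weighted classes}
Fix $\sigma\in C^\infty(\R^2,[0,1])$ which vanishes exactly on $K$ and equals $1$ outside a compact set. We treat $\delta\in(0,1]$ as one more variable and write $y=(z,t,\delta)$. Set
\begin{equation}\label{lambda}
L=\frac1{\sigma(z,t)+\delta},\qquad\lambda=e^{-L},\qquad\rho=\sqrt{r^2+\lambda^2},
\end{equation}
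for $|r|<1$. Then $0<\lambda<1$, $\lambda\le\rho\le\sqrt2$ and $|\partial_y^\alpha L|\le C_\alpha L^{|\alpha|+1}$. Hence, for every $\alpha$ and every $\eta>0$,
\begin{equation}\label{logs}
|\partial_y^\alpha L|\le C_{\alpha,\eta}\lambda^{-\eta},\qquad|\partial_y^\alpha(\lambda^{\pm1})|\le C_{\alpha,\eta}\lambda^{\pm1-\eta}.
\end{equation}

For an integer $m$, let $\cT^m$ be the space of smooth functions $F(r,y)$ on $(-1,1)\times\R^2\times(0,1]$ such that
$$|\partial_r^j\partial_y^\alpha F|\le C_{j,\alpha,\eta}\,\lambda^{-\eta}\rho^{m-j}\qquad\text{for all }j,\ \alpha\text{ and }\eta>0.$$
Let $\cS^m=\lambda\cT^{m-1}$. By (\ref{logs}), $F\in\cS^m$ if and only if
\begin{equation}\label{Sm}
|\partial_r^j\partial_y^\alpha F|\le C_{j,\alpha,\eta}\,\lambda^{1-\eta}\rho^{m-1-j}\qquad\text{for all }j,\ \alpha\text{ and }\eta>0.
\end{equation}
The best constants in these inequalities are the seminorms of $F$. Both scales decrease as $m$ increases, and $\cS^m\subset\cT^m$. Every element of $\cS^\infty=\bigcap_m\cS^m$ has bounded derivatives of all orders.

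On functions of $(r,\lambda)$ one has $\partial_y=-(\partial_yL)\lambda\partial_\lambda$. So a function which is smooth on $\{\lambda\ge0\}\setminus\{(0,0)\}$ and homogeneous of degree $m$ in $(r,\lambda)$ belongs to $\cT^m$. Thus $r,\lambda\in\cT^1$ and $\rho^m\in\cT^m$. We write $IF(r,y)=\int_0^rF(s,y)\,ds$.

\begin{lemma}\label{calc}
The following statements hold.
\begin{enumerate}
\item $\cT^m\cT^n\subset\cT^{m+n}$ and $\cT^m\cS^n\subset\cS^{m+n}$. In both scales, $\partial_y$ preserves the index and $\partial_r$ lowers it by one. If $F\in\cT^0$ and $H:\R\to\R$ is bounded together with all its derivatives, then $H(F)\in\cT^0$.
\item If $F\in\cT^m$ vanishes at $r=0$, then $F/r\in\cT^{m-1}$. The same is true with $\cS$ in place of $\cT$.
\item $I\cT^m\subset\cT^{m+1}$ for $m\ge-1$, and $I\cS^m\subset\cS^{m+1}$ for $m\ge0$.
\item Let $F_k\in\cS^{2k+2}$, $k\ge0$, all have the same parity. Then there is $F$ of that parity with $F-\sum_{k<n}F_k\in\cS^{2n+2}$ for every $n\ge0$.
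\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from the Leibniz rule and the chain rule. Since $\lambda$ does not depend on $r$, it suffices to prove (2) and (3) for $\cT^m$.

For (2), if $|r|\ge\lambda$, then $|r|\ge\rho/\sqrt2$ and the Leibniz rule applies. If $|r|\le\lambda$, we differentiate $F/r=\int_0^1F_r(sr,y)\,ds$ and use that $\lambda\le\rho\le\sqrt2\lambda$ on the whole range of integration.

For (3), only the estimates with $j=0$ need a proof. As $m+1\ge0$,
$$\int_0^{|r|}(s^2+\lambda^2)^{m/2}ds\le\rho^{m+1}\int_0^1\frac{ds}{\sqrt{s^2+\lambda^2}}\le(1+L)\rho^{m+1},$$
and (\ref{logs}) absorbs the factor $1+L$.

For (4), take $\kappa\in C_0^\infty((-1,1))$ equal to $1$ near $0$. The functions $\kappa(\rho/a)$, $0<a\le1$, are bounded in $\cT^0$ and supported in $\{\rho\le a\}$. Hence each $\cS^{2k+1}$ seminorm of $\kappa(\rho/a)F_k$ is $O(a)$. Choose $a_k\downarrow0$ so that the $\cS^{2k+1}$ seminorms of $\kappa(\rho/a_k)F_k$ with $j+|\alpha|\le k$ and $\eta=1/(k+1)$ are at most $2^{-k}$. Since $\lambda<1$, the same bound holds for all larger $\eta$. The sum $F=\sum_k\kappa(\rho/a_k)F_k$ is locally finite, and its part with $k\ge n$ belongs to $\cS^{2n+2}$. For $k<n$, the function $(1-\kappa(\rho/a_k))F_k$ vanishes for small $\rho$, so it belongs to $\cS^\infty$.
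\end{proof}

\subsection{The linearized operators}
The odd function $\varphi_0=2\arctan(r/\lambda)$ belongs to $\cT^0$, and
\begin{equation}\label{phi0}
\partial_r\varphi_0=\frac{\sin\varphi_0}{r}=\frac{2\lambda}{\rho^2}\in\cS^{-1},\qquad \partial_y\varphi_0=(\partial_yL)\sin\varphi_0\in\cS^0 .
\end{equation}
The first identity gives
\begin{equation}\label{harm}
\partial_r^2\varphi_0+\frac{\partial_r\varphi_0}{r}-\frac{\sin2\varphi_0}{2r^2}=0 .
\end{equation}
We shall invert the two operators
$$\cL\psi=\psi_{rr}+\frac{\psi_r}{r}-\frac{\cos2\varphi_0}{r^2}\psi=\Big(\psi_r+\frac\psi r\Big)_r+\frac{8\lambda^2}{\rho^4}\psi,\qquad\Delta_r\omega=\omega_{rr}+\frac{\omega_r}{r}.$$
By Lemma \ref{calc}, $\cL$ maps odd elements of $\cS^{m+2}$ into $\cS^m$, and $\Delta_r$ maps even elements of $\cS^{m+2}$ into $\cS^m$.

\begin{lemma}\label{inv}
Let $m\ge0$ and $F\in\cS^m$. If $F$ is odd, there is an odd $\psi\in\cS^{m+2}$ with $\cL\psi=F$. If $F$ is even, there is an even $\omega\in\cS^{m+2}$ with $\Delta_r\omega=F$.
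\end{lemma}
\begin{proof}
In the even case take $\omega=I(r^{-1}I(rF))$.

In the odd case write $F=\lambda G$ with $G\in\cT^{m-1}$. Differentiating (\ref{harm}) in $\lambda$ shows that $Z=r/\rho^2$ satisfies $\cL Z=0$. Therefore $\cL(ZJ)=(rZ^2J_r)_r/(rZ)$ for any $J$. Since $m-1\ge-1$, Lemma \ref{calc}(3) gives
$$H=I(r^2\rho^{-2}G)\in\cT^m .$$
This function is even and vanishes to fourth order at $r=0$. Three applications of Lemma \ref{calc}(2) show that $\rho^4r^{-3}H$ is an odd element of $\cT^{m+1}$. Hence $J=I(\rho^4r^{-3}H)$ is an even element of $\cT^{m+2}$. Now $rZ^2J_r=H$ and $H_r=rZG$, so $\cL(ZJ)=G$. Thus $\psi=\lambda ZJ\in\lambda\cT^{m+1}=\cS^{m+2}$ is the required function.
\end{proof}

\section{A solution up to flat errors near the axis}
Set
$$p_0=L_t(1+\cos\varphi_0)=\frac{2L_t\lambda^2}{\rho^2}\in\cS^0 .$$
We call a triple $U=(\varphi,w,p)$ \emph{admissible} if $\varphi$ is odd, $w$ and $p$ are even, and
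$$\varphi-\varphi_0,\quad w,\quad p-p_0\ \in\ \cS^2 .$$
Its radial velocity is determined by incompressibility:
$$v=-r^{-1}I(rw_z)\in\cS^3 .$$
The function $v$ is odd. By (\ref{phi0}), every admissible triple satisfies
\begin{equation}\label{adm}
\varphi\in\cT^0,\qquad\varphi_r\in\cS^{-1},\qquad\partial_y\varphi,\ N\in\cS^0 .
\end{equation}

\begin{lemma}\label{key}
There is an admissible triple whose residuals $R,A,B$ in $(\ref{res})$ belong to $\cS^\infty$.
\end{lemma}

\begin{proof}
The proof has three steps.

\textbf{Step 1. The effect of a correction.} Let $U$ be admissible and $m\ge0$. Let $\psi,\omega,q\in\cS^{m+2}$, with $\psi$ odd and $\omega,q$ even. Primes will denote quantities attached to the admissible triple $U'=U+(\psi,\omega,q)$. We claim that
\begin{equation}\label{effect}
\begin{gathered}
R'-R+\cL\psi\in\cS^{m+2},\qquad B'-B+\Delta_r\omega\in\cS^{m+2},\\
E:=A'-A-q_r\in\cS^{m+1},
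\end{gathered}
\end{equation}
and that $E$ does not depend on $q$.

First, $\nu=v'-v=-r^{-1}I(r\omega_z)\in\cS^{m+3}$. By (\ref{adm}),
\begin{equation}\label{dN}
N'-N=\psi_t+v\psi_r+w\psi_z+\nu\varphi'_r+\omega\varphi'_z\in\cS^{m+2}.
\end{equation}
Next, put $\xi_s=\varphi-\varphi_0+s\psi$ for $0\le s\le1$. These functions are odd and bounded in $\cT^2$. Since
$$\cos(2\varphi_0+2\xi_s)-\cos2\varphi_0=-2\sin\xi_s\,\sin(2\varphi_0+\xi_s),$$
one has
$$\tau'-\tau=\cL\psi+\psi_{zz}+2\psi\int_0^1\frac{\sin\xi_s}{r}\cdot\frac{\sin(2\varphi_0+\xi_s)}{r}\,ds .$$
The first quotient equals $(\xi_s/r)(\sin\xi_s/\xi_s)$ and is bounded in $\cT^1$. The second is bounded in $\cT^{-1}$. Hence the integral belongs to $\cT^0$, and $\tau'-\tau-\cL\psi\in\cS^{m+2}$. Together with (\ref{dN}), this proves the claim for $R$.

For the other two residuals, subtraction gives
\begin{align*}
B'-B+\Delta_r\omega={}&\omega_t-\omega_{zz}+v\omega_r+w\omega_z+\nu w'_r+\omega w'_z\\
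&+q_z+(N'-N)\varphi'_z+N\psi_z,\\
E={}&\nu_t-\nu_{zz}-\Big(\nu_r+\frac\nu r\Big)_r+v\nu_r+w\nu_z+\nu v'_r+\omega v'_z\\
&+(N'-N)\varphi'_r+N\psi_r .
\end{align*}
By Lemma \ref{calc}, (\ref{adm}) and (\ref{dN}), each term in the first expression lies in $\cS^{m+2}$, and each term in the second lies in $\cS^{m+1}$. The second does not contain $q$. This proves (\ref{effect}).

\textbf{Step 2. Iteration.} We construct admissible triples $U_k$ whose residuals satisfy
\begin{equation}\label{ind}
A_k=0,\qquad R_k,\ B_k\in\cS^{2k},
\end{equation}
and such that the components of $U_{k+1}-U_k$ belong to $\cS^{2k+2}$.

Take $U_0=(\varphi_0,0,p_0)$. Then $N=L_t\sin\varphi_0$, so $A_0=\partial_rp_0+N\partial_r\varphi_0=0$. By (\ref{phi0}) and (\ref{harm}),
$$R_0=\partial_t\varphi_0-\partial_z^2\varphi_0\in\cS^0,\qquad B_0=\partial_zp_0+N\partial_z\varphi_0\in\cS^0 .$$

Suppose that $U_k$ is given. Lemma \ref{inv} provides an odd $\psi_k$ and an even $\omega_k$ in $\cS^{2k+2}$ with
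$$\cL\psi_k=R_k,\qquad\Delta_r\omega_k=B_k .$$
They determine the odd function $E\in\cS^{2k+1}$ of Step 1. Let $q_k=-IE$, which is an even element of $\cS^{2k+2}$. By (\ref{effect}) with $m=2k$, the triple $U_{k+1}=U_k+(\psi_k,\omega_k,q_k)$ satisfies (\ref{ind}) with $k+1$ in place of $k$.

\textbf{Step 3. Summation.} Apply Lemma \ref{calc}(4) to the three sequences $\psi_k$, $\omega_k$, $q_k$. This gives an admissible $U$ such that the components of $U-U_k$ belong to $\cS^{2k+2}$ for every $k$. We use Step 1 for the pair $U_k,U$, together with (\ref{ind}) and the mapping properties of $\cL$ and $\Delta_r$. It follows that the residuals of $U$ belong to $\cS^{2k}$. Since $k$ is arbitrary, the lemma is proved.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{MT}]
We first construct the solutions to (\ref{EL}) in (iv), indexed by $\delta$, and identify their limit. The solutions to (\ref{GL}) are obtained from them in the last step.

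\textbf{Step 1. Smooth solutions with convergent forces.}
Let $(\varphi,w,p)$ be given by Lemma \ref{key}. Choose an even function $\chi(r,z,t)\in C_0^\infty((-1,1)\times\R\times(0,\infty))$ which equals $1$ on an open set $V\supset\{0\}\times K$, and such that $\chi(|x'|,z,t)$ is supported in $\mathcal O$. By (\ref{lambda}) and the choice of $\sigma$, there is $c_0>0$, independent of $\delta$, such that
\begin{equation}\label{outside}
|r|\ge c_0\quad\text{or}\quad\lambda\ge c_0\qquad\text{at each point outside }V .
\end{equation}
Set
$$\tilde\varphi=\chi\varphi,\qquad\tilde p=\chi p,\qquad\Psi=\chi I(rw),\qquad\tilde w=\frac{\Psi_r}{r},\qquad\tilde v=-\frac{\Psi_z}{r}.$$
Then $(r\tilde v)_r+(r\tilde w)_z=0$, the parities are unchanged, and $(\tilde\varphi,\tilde v,\tilde w,\tilde p)=(\varphi,v,w,p)$ in $V$. Since $\chi\in\cT^0$ and $\Psi\in\cS^4$,
\begin{equation}\label{tilde}
\tilde\varphi\in\cT^0,\qquad\tilde v\in\cS^3,\qquad\tilde w\in\cS^2,\qquad\tilde p\in\cS^0 .
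\end{equation}
Extend these four functions by zero to $|r|\ge1$. Let $u_\delta,d_\delta,P_\delta,f_\delta,g_\delta$ be the fields which they define through (\ref{ansatz}) and (\ref{forces}). For each $\delta\in(0,1]$ this is a smooth solution to (\ref{EL}) with initial data (\ref{rest}). The fields $u_\delta$, $d_\delta-e_3$, $f_\delta$, $g_\delta$ are supported in a fixed compact subset of $\mathcal O$.

We claim that the four scalar components of the forces in (\ref{forces}) have bounded derivatives of all orders in $(r,z,t,\delta)$. By (\ref{outside}), there are three regions to consider.
\begin{itemize}
\item In $V$, the components agree with elements of $\cS^\infty$, by Lemma \ref{key}.
\item Where $|r|\ge c_0$, the functions $\tilde\varphi,\tilde v,\tilde w,\tilde p$ have bounded derivatives of all orders, by (\ref{Sm}), (\ref{adm}) and the boundedness of $\varphi$. Division by $r$ is harmless there.
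\item Where $\lambda\ge c_0$, every element of every $\cT^m$ has bounded derivatives. The components belong to $\cT^{-3}$, by (\ref{tilde}), Lemma \ref{calc} and the identity
$$\tilde\tau=\Big(\tilde\varphi_r+\frac{\tilde\varphi}r\Big)_r+\tilde\varphi_{zz}+\Big(\frac{\tilde\varphi}{r}\Big)^2H(\tilde\varphi),\qquad H(s)=\frac{2s-\sin2s}{2s^2}.$$
\end{itemize}
This proves the claim. By Lemma \ref{cart}, all derivatives of $f_\delta,g_\delta$ in $(x,t,\delta)$ are bounded. Consequently there are $f,g\in C_0^\infty(\mathcal O,\R^3)$ with
\begin{equation}\label{fconv}
\|f_\delta-f\|_{C^k}+\|g_\delta-g\|_{C^k}\le C_k\delta\qquad\text{for every }k.
\end{equation}
On a compact set disjoint from $\Sigma_K$, one of $|r|$ and $\lambda$ is bounded below at each point, uniformly in $\delta$. The last two cases above therefore show that $(u_\delta,d_\delta)$ converges in $C^\infty_{loc}$ outside $\Sigma_K$ as $\delta\to0$. We call the limit $(u,d)$.

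\textbf{Step 2. The limit of the elastic stress.}
By (\ref{tilde}), the functions $\tilde v$, $\tilde w$, $\tilde v/r$ and the first derivatives of $\tilde v,\tilde w$ all belong to $\cS^1$. Hence
\begin{equation}\label{ubound}
|u_\delta|+|\nabla u_\delta|\le C .
\end{equation}
Put $a=2\lambda/\rho^2$. The functions $(\varphi-\varphi_0)_r$ and $(\varphi-\varphi_0)/r$ belong to $\cS^1$ and are bounded. By (\ref{phi0}), (\ref{adm}) and (\ref{Sm}) with $\eta=\frac12$, we have in $V$
\begin{equation}\label{dbound}
|\tilde\varphi_r-a|+\Big|\frac{\sin\tilde\varphi}{r}-a\Big|\le C,\qquad|\tilde\varphi_z|+|\tilde\varphi_t|+|\tilde N|\le C\rho^{-1/2}.
\end{equation}
Outside $V$, all the quantities in (\ref{dbound}), including $a$, are bounded. So (\ref{dbound}) holds for all $|r|<1$. Since $a\le2/\rho$, formula (\ref{stress}) yields
\begin{equation}\label{split}
\nabla d_\delta\odot\nabla d_\delta=a^2(\mathbb I-e_3\otimes e_3)+E_\delta,\qquad|E_\delta|\le Cr^{-3/2},\qquad0<r<1 .
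\end{equation}
The function $r^{-3/2}$ is locally integrable in $x'$, and
$$\int_{\R^2}a^2dx'=\int_0^\infty\frac{4\lambda^2}{(r^2+\lambda^2)^2}\,2\pi r\,dr=4\pi .$$
Thus $\nabla d_\delta$ is bounded in $L^\infty_tL^2_x$, and $d_\delta(\cdot,t)-e_3\rightharpoonup d(\cdot,t)-e_3$ in $H^1$ for every $t$.

Fix $t$ and let $\delta\to0$. If $z\notin K_t$, then $\lambda\to e^{-1/\sigma}>0$, and $a^2$ converges in $L^1(dx')$ to its pointwise limit. If $z\in K_t$, then $\lambda=e^{-1/\delta}\to0$. In this case $a\to0$ for $r>0$, and $a^2dx'$ tends to $4\pi$ times the Dirac mass at $x'=0$. The term $E_\delta$ converges in $L^1_{loc}$ to its pointwise limit. We test (\ref{split}) with a continuous function, integrate first in $x'$, and use dominated convergence in $z$. This gives (\ref{defect}) for the family $d_\delta$. Together with Step 1, it proves (iv).

\textbf{Step 3. The equations satisfied by the limit.}
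By (\ref{ubound}), (\ref{dbound}) and dominated convergence, the fields $u_\delta$, $\nabla u_\delta$, $\partial_td_\delta$ and $u_\delta\cdot\nabla d_\delta$ converge in $L^2(\R^3\times(0,\infty))$ to $u$, $\nabla u$, $\partial_td$ and $u\cdot\nabla d$. Since $g_\delta\cdot d_\delta=0$,
$$h_\delta=\Delta d_\delta+|\nabla d_\delta|^2d_\delta=\partial_td_\delta+u_\delta\cdot\nabla d_\delta-g_\delta$$
converges in $L^2$ to $\bar h=\partial_td+u\cdot\nabla d-g$, and $\bar h\cdot d=g\cdot d=0$.

To identify $\bar h$, we use the cross product form of the equation, as in \cite{C89}. The identity $d_\delta\times h_\delta=\sum_i\partial_i(d_\delta\times\partial_id_\delta)$ passes to the weak limit. Testing the limit identity with $d\times\xi$, where $\xi$ is smooth and compactly supported, gives
$$\iint\bar h\cdot\xi=-\iint\big(\nabla d:\nabla\xi-|\nabla d|^2d\cdot\xi\big).$$
Hence $\bar h=\Delta d+|\nabla d|^2d=h$. Since $(u,d)=(0,e_3)$ near $t=0$, condition (b) holds.

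Next, we pass to the limit in the energy equality for $(u_\delta,d_\delta)$, using the trace of (\ref{defect}). For every $t$,
$$\frac12\int_{\R^3}(|u|^2+|\nabla d|^2)(\cdot,t)+4\pi|K_t|+\int_0^t\!\!\int_{\R^3}(|\nabla u|^2+|h|^2)=\int_0^t\!\!\int_{\R^3}(f\cdot u-g\cdot h).$$
This implies (\ref{energy}), so condition (a) holds.

Now let $\zeta$ be a divergence free test field. We pass to the limit in the weak form of the momentum equation for $(u_\delta,d_\delta)$. For the elastic stress we use (\ref{defect}) and dominated convergence in $t$. The result is
$$\mathcal M(\zeta)=4\pi\iint_K(\partial_1\zeta_1+\partial_2\zeta_2)(0,0,z,t)\,dzdt,$$
which is (\ref{anomaly}). Finally, take
$$\zeta=\nabla\times\big[\chi(|x'|,z,t)\,(-x_2x_3,\ x_1x_3,\ 0)\big].$$
This field equals $(-x_1,-x_2,2x_3)$ near $\Sigma_K$, so $\mathcal M(\zeta)=-8\pi|K|$. Thus (c) fails when $|K|>0$, and (iii) is proved.

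\textbf{Step 4. The Ginzburg-Landau solutions.}
For $0<\epsilon\le1/e$, let $\delta=|\log\epsilon|^{-1/2}$. Then $\rho\ge\lambda\ge\exp(-|\log\epsilon|^{1/2})$. By (\ref{tilde}) and Lemma \ref{cart},
\begin{equation}\label{slow}
\|u_\delta\|_{C^k}+\|d_\delta\|_{C^k}\le C_k\exp\big(C_k|\log\epsilon|^{1/2}\big)\qquad\text{for every }k.
\end{equation}
The right hand side grows more slowly than any negative power of $\epsilon$. With $b=|\nabla d_\delta|^2$, set
$$u^\epsilon=u_\delta,\qquad P^\epsilon=P_\delta,\qquad d^\epsilon=\Big(1-\frac{\epsilon^2b}{2}\Big)d_\delta ,$$
and define $f^\epsilon,g^\epsilon$ by the equations (\ref{GL}). The initial data and the symmetry are unchanged, and the supports remain in the same compact set. One has
\begin{equation}\label{penalty}
\epsilon^{-2}(1-|d^\epsilon|^2)=b-\frac{\epsilon^2b^2}{4}.
\end{equation}
Compare (\ref{GL}) with (\ref{EL}), and recall that $g_\delta\cdot d_\delta=0$. By (\ref{penalty}), each of $d^\epsilon-d_\delta$, $f^\epsilon-f_\delta$ and $g^\epsilon-g_\delta$ is $\epsilon^2$ times a fixed polynomial in $\epsilon$, $u_\delta$, $d_\delta$ and derivatives of $d_\delta$. Hence (\ref{slow}) gives
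$$\|d^\epsilon-d_\delta\|_{C^k}+\|f^\epsilon-f_\delta\|_{C^k}+\|g^\epsilon-g_\delta\|_{C^k}\le C_k\epsilon\qquad\text{for every }k.$$
In the same way, $\epsilon^{-2}(1-|d^\epsilon|^2)^2\le C\epsilon$. Since $\delta\to0$ as $\epsilon\to0$, statements (i) and (ii) follow from (\ref{fconv}) and the conclusions of Steps 1 and 2. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL86} H. Brezis, J.-M. Coron, E. H. Lieb, Harmonic maps with defects, Comm. Math. Phys. 107 (1986), 649--705.

\bibitem{C89} Y. Chen, The weak solutions to the evolution problems of harmonic maps, Math. Z. 201 (1989), 69--74.

\bibitem{CM23} D. C\'ordoba, L. Mart\'inez-Zoroa, Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force, arXiv:2309.08495.

\bibitem{DDPW19} J. D\'avila, M. del Pino, C. Pesce, J. Wei, Blow-up for the 3-dimensional axially symmetric harmonic map flow into $S^2$, Discrete Contin. Dyn. Syst. 39 (2019), 6913--6943.

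\bibitem{DLL03} W. Ding, J. Li, W. Li, Nonstationary weak limit of a stationary harmonic map sequence, Comm. Pure Appl. Math. 56 (2003), 270--277.

\bibitem{DM88} R. J. DiPerna, A. Majda, Reduced Hausdorff dimension and concentration-cancellation for two-dimensional incompressible flow, J. Amer. Math. Soc. 1 (1988), 59--95.

\bibitem{DHW22} H. Du, T. Huang, C. Wang, Weak compactness property of simplified nematic liquid crystal flows in dimension two, Math. Z. 302 (2022), 2111--2130.

\bibitem{E61} J. L. Ericksen, Conservation laws for liquid crystals, Trans. Soc. Rheol. 5 (1961), 23--34.

\bibitem{FHM20} Z. Feng, M.-C. Hong, Y. Mei, Convergence of the Ginzburg-Landau approximation for the Ericksen-Leslie system, SIAM J. Math. Anal. 52 (2020), 481--523.

\bibitem{HLP92} R. Hardt, F.-H. Lin, C.-C. Poon, Axially symmetric harmonic maps minimizing a relaxed energy, Comm. Pure Appl. Math. 45 (1992), 417--459.

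\bibitem{H11} M.-C. Hong, Global existence of solutions of the simplified Ericksen-Leslie system in dimension two, Calc. Var. Partial Differential Equations 40 (2011), 15--36.

\bibitem{HLX14} M.-C. Hong, J. Li, Z. Xin, Blow-up criteria of strong solutions to the Ericksen-Leslie system in $\R^3$, Comm. Partial Differential Equations 39 (2014), 1284--1328.

\bibitem{HLLW16} T. Huang, F.-H. Lin, C. Liu, C. Wang, Finite time singularity of the nematic liquid crystal flows in dimension three, Arch. Ration. Mech. Anal. 221 (2016), 1223--1254.

\bibitem{K20} J. Kortum, Concentration-cancellation in the Ericksen-Leslie model, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 189.

\bibitem{KW24} J. Kortum, C. Wang, Existence and compactness of global weak solutions of three-dimensional axisymmetric Ericksen-Leslie system, arXiv:2403.18559.

\bibitem{KST08} J. Krieger, W. Schlag, D. Tataru, Renormalization and blow up for charge one equivariant critical wave maps, Invent. Math. 171 (2008), 543--615.

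\bibitem{La19} R. Lasarzik, Measure-valued solutions to the Ericksen-Leslie model equipped with the Oseen-Frank energy, Nonlinear Anal. 179 (2019), 146--183.

\bibitem{LR22} R. Lasarzik, M. E. V. Reiter, Analysis and numerical approximation of energy-variational solutions to the Ericksen-Leslie equations, arXiv:2210.17242.

\bibitem{L68} F. M. Leslie, Some constitutive equations for liquid crystals, Arch. Ration. Mech. Anal. 28 (1968), 265--283.

\bibitem{Lin89} F.-H. Lin, Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena, Comm. Pure Appl. Math. 42 (1989), 789--814.

\bibitem{LLW10} F.-H. Lin, J. Lin, C. Wang, Liquid crystal flows in two dimensions, Arch. Ration. Mech. Anal. 197 (2010), 297--336.

\bibitem{LL95} F.-H. Lin, C. Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, Comm. Pure Appl. Math. 48 (1995), 501--537.

\bibitem{LW16} F.-H. Lin, C. Wang, Global existence of weak solutions of the nematic liquid crystal flow in dimension three, Comm. Pure Appl. Math. 69 (2016), 1532--1571; arXiv:1408.4146.

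\end{thebibliography}

\end{document}
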